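\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\pa}{\partial}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\uh}{u^{\rm h}}
\newcommand{\dH}{\dot H}
\newcommand{\dB}{\dot B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[One-component criterion for the MHD system]
{A short proof of the critical one-component regularity criterion
for the 3-D incompressible MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Liu proved that a solution $(u,b)$ of the 3-D incompressible MHD system
cannot blow up at a finite time $T^*$ if $u^3$ and $b$ belong to
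$L^p(]0,T^*[;\dH^{\frac12+\frac2p})$ for some $p\in]4,\infty[$. We give a short
proof of this theorem, valid for all $p\in]2,\infty[$ at once. The vertical
vorticity is measured in $L^2(\R_{x_3};L^r(\R^2))$, and this reduces the
nonlinear estimates to classical inequalities on horizontal planes. No
anisotropic Littlewood-Paley theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the continuation of solutions to the incompressible
magnetohydrodynamics (MHD) system in $\R^+\times\R^3$,
\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\pa_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla\Pi=\Delta u,\\
\pa_tb+u\cdot\nabla b-b\cdot\nabla u=\Delta b,\\
\dive u=\dive b=0,\\
(u,b)|_{t=0}=(u_0,b_0),
\end{array}
\right.
\end{equation}
for a velocity $u$, a magnetic field $b$ and a pressure $\Pi$. The case $b=0$ is
the Navier-Stokes system. We write
\[
U=(u,b),\qquad \omega=\pa_1u^2-\pa_2u^1 .
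\]

The rescaling $U\mapsto\lambda U(\lambda^2t,\lambda x)$ preserves \eqref{MHD}. It
also preserves the norms of $L^p(\R^+;\dH^{\frac12+\frac2p})$, which are therefore
called critical. The local theory of Fujita and Kato (see \cite{FK} and
\cite[Chapter 5]{BCD}) applies to \eqref{MHD} without change. Divergence-free data
in $\dH^{\frac12}(\R^3)$ generate a unique maximal solution
\[
U\in C([0,T^*[;\dH^{\frac12})\cap L^2_{\rm loc}([0,T^*[;\dH^{\frac32}),
\]
and this solution is smooth at positive times:
\begin{equation}\label{smooth}
U\in C^1\bigl(]0,T^*[;\dH^{\frac12}\cap\dH^k\bigr)\quad\text{for every }k\geq1 .
\end{equation}
A divergence-free field whose curl lies in $L^{\frac32}$ belongs to $\dH^{\frac12}$,
so all the data considered below are covered.

For the Navier-Stokes system, Chemin and Zhang \cite{CZ} showed that a bound on the
single component $u^3$ in $L^p(]0,T^*[;\dH^{\frac12+\frac2p})$ prevents blow-up
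when $4<p<6$. Chemin, Zhang and Zhang \cite{CZZ} reached $4<p<\infty$. Yamazaki
\cite{Yamazaki} treated the MHD system for $4<p<6$ under three critical conditions
on $b$. Liu then obtained the following result.

\begin{thm}[{\cite[Theorem 1.2]{Liu}}]\label{thmLiu}
Let $u_0,b_0$ be divergence-free fields with curls in $L^{\frac32}\cap L^2$. If
$T^*<\infty$, then for every $p\in]4,\infty[$,
\begin{equation}\label{criterion}
\int_0^{T^*}\Bigl(\|u^3(t)\|^p_{\dH^{\frac12+\frac2p}}
+\|b(t)\|^p_{\dH^{\frac12+\frac2p}}\Bigr)\,dt=\infty .
\end{equation}
\end{thm}

The proof in \cite{Liu} uses the variables $u\pm b$, anisotropic Besov spaces,
several trilinear estimates from \cite{CZZ}, and a Besov blow-up criterion from
\cite{Yamazaki}. Han, Lei, Li and Zhao \cite{HLLZ} later streamlined the
Navier-Stokes argument and covered $2\leq p<\infty$. Their proof relies on
paraproduct decompositions and treats $p\leq4$ and $p>4$ separately. Han and Zhao
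\cite{HZ} enlarged the range of $p$ for the MHD system. For Navier-Stokes, a Besov
refinement is given in \cite{LYZ}, and the assumption on the initial vorticity is
removed in \cite{GXZ}; both papers build on the estimates of \cite{CZZ,HLLZ}.
Criteria with $p=2$ and a moving direction are proved in \cite{LZ,Guo}.

Our aim is a simpler proof of Theorem \ref{thmLiu}. We establish it in the
following form.

\begin{thm}\label{thmmain}
Let $u_0,b_0\in\dH^{\frac12}(\R^3)$ be divergence free, and assume that
$\omega_0=\pa_1u_0^2-\pa_2u_0^1$ belongs to $L^{\frac32}(\R^3)$. If $T^*<\infty$,
then \eqref{criterion} holds for every $p\in]2,\infty[$.
\end{thm}

This contains Theorem \ref{thmLiu} and its more general version
\cite[Theorem 2.1]{Liu}. The wider range of $p$ is a by-product, and we claim no
novelty for it. Besides the local theory, we only quote the classical inequalities
listed in Section \ref{secfacts}.

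We end the introduction with some notation. We write $x=(x_\h,x_3)$,
$\xi=(\xi_\h,\xi_3)$, $\xi_\h^\perp=(-\xi_2,\xi_1)$ and $\uh=(u^1,u^2)$. The
operators $\nh$, $\dive_\h$ and $\curl_\h$ act in $x_\h$, and $\Lambda$ is the
Fourier multiplier $|\xi_\h|$. Norms with a subscript $\h$, such as $L^q_\h$ and
$\dH^s_\h$, are taken over $\R^2$ at a fixed height $x_3$. The inner product of
$L^2(\R^3)$ is $\langle\cdot,\cdot\rangle$, and $r'$ is the conjugate exponent of
$r$. Finally, $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $p$.

\section{Scheme of the proof and organization of the paper}

From now on $U$ is the solution in Theorem \ref{thmmain}. Fix $p\in]2,\infty[$ and
set
\[
\sigma=\frac2p,\qquad \delta=\frac{\sigma(1-\sigma)}2,\qquad m=1-\delta,\qquad
r=\frac2{1+\delta}.
\]
Since $2-r=r\delta<2\delta$, these numbers satisfy
\begin{equation}\label{param}
0<\delta\leq\tfrac18,\qquad \tfrac32<r<2,\qquad \delta<2-r<\sigma,\qquad
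\sigma+2\delta<1 .
\end{equation}
We collect the components that appear in \eqref{criterion} by putting
\[
g=(u^3,b),\qquad G(t)=\|g(t)\|_{\dH^{\frac12+\sigma}(\R^3)} .
\]

As in \cite{CZ}, we separate the part of the velocity that is determined by
$\omega$. Write $u=v+z$, where $\wh v(\xi)$ is the orthogonal projection of
$\wh u(\xi)$ on the direction $(\xi_\h^\perp,0)$. Because $\dive u=0$,
\begin{equation}\label{vz}
\wh v=-i\,\wh\omega\,\Bigl(\frac{\xi_\h^\perp}{|\xi_\h|^2},0\Bigr),\qquad
\wh z=\wh{u^3}\,\Bigl(-\frac{\xi_3\,\xi_\h}{|\xi_\h|^2},1\Bigr).
\end{equation}
Both $v$ and $z$ are divergence free. With $Z=(z,b)$, we have
\begin{equation}\label{symbols}
|\wh v|^2+|\wh Z|^2=|\wh U|^2,\qquad |\xi_\h|\,|\wh v|=|\wh\omega|,\qquad
|\xi_\h|\,|\wh Z|\leq|\xi|\,|\wh g| .
\end{equation}

We measure $\omega$ in the mixed space
\[
X=L^2\bigl(\R_{x_3};L^r(\R^2)\bigr),
\]
with the convention $\|\nabla\omega\|_X^2=\sum_k\|\pa_k\omega\|_X^2$. The energy and
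the dissipation are
\[
\cE=\|\omega\|_X^2+\|\Lambda^mZ\|_{L^2}^2,\qquad
\cD=\|\nabla\omega\|_X^2+\|\nabla\Lambda^mZ\|_{L^2}^2 .
\]
The Sobolev embedding $L^r(\R^2)\hookrightarrow\dH^{-\delta}(\R^2)$, applied on each
plane, gives
$\|\Lambda^mv\|_{L^2}=\|\Lambda^{-\delta}\omega\|_{L^2}\lesssim\|\omega\|_X$. The
same holds for $\pa_kv$ and $\pa_k\omega$. Interpolating, we find that $\cE$ and
$\cD$ control the whole solution:
\begin{equation}\label{control}
\|\nabla\Lambda^mU\|_{L^2}\lesssim\cD^{\frac12},\qquad
\|\Lambda^{m+\theta}U\|_{L^2}\lesssim\cE^{\frac{1-\theta}2}\cD^{\frac\theta2}
\quad(0\leq\theta\leq1).
\end{equation}

The theorem will follow from two estimates with the same right-hand side.

\begin{prop}\label{propomega}
On $]0,T^*[$ we have
\[
\frac d{dt}\|\omega\|_X^2+(r-1)\|\nabla\omega\|_X^2
\lesssim G\,\cE^{\frac\sigma2}\cD^{1-\frac\sigma2}.
\]
\end{prop}

\begin{prop}\label{propZ}
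On $]0,T^*[$ we have
\[
\frac d{dt}\|\Lambda^mZ\|_{L^2}^2+2\|\nabla\Lambda^mZ\|_{L^2}^2
\lesssim G\,\cE^{\frac\sigma2}\cD^{1-\frac\sigma2}.
\]
\end{prop}

Two choices make the proof short. The first is the space $X$. The papers
\cite{CZ,CZZ,Liu,HLLZ} estimate $\omega$ in $L^r(\R^3)$, so that $\omega$ and $u^3$
have different integrability in $x_3$. Here every unknown is square integrable in
$x_3$, while $g$ is bounded in $x_3$ by the trace theorem. The vertical variable is
thus handled by H\"older's inequality alone. The second choice is to estimate the
vector field $Z$ directly from \eqref{MHD}. The pressure then drops out, $b$ is
treated together with $z$, and the horizontal transport terms reduce to two
pointwise bounds on Fourier symbols.

Several ingredients are borrowed. Estimating $\omega$ with an exponent $r<2$, and
using the H\"older continuity of $s\mapsto|s|^{r-2}s$, are ideas of \cite{CZ,CZZ}.
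Inequality \eqref{Jreg} below is a planar analogue of an estimate in \cite{LYZ}. The
quantity $\|\Lambda^mz\|_{L^2}=\|\Lambda^{-\delta}\nabla u^3\|_{L^2}$ was introduced
in \cite{HLLZ}, where the proof also ends with an $\dH^1$ estimate. For $p=2$, a
trace inequality is used in \cite{GXZ} and a product law on planes in \cite{Guo},
following \cite{LZ}.

Section \ref{secprelim} contains the preliminaries. The two propositions are proved
in Sections \ref{secomega} and \ref{secZ}, and the theorem in Section \ref{secend}.

\section{Preliminaries}\label{secprelim}

\subsection{Basic facts in the plane}\label{secfacts}
All spaces in this subsection are over $\R^2$. Facts (a)--(c) can be found in
\cite[Chapters 1 and 2]{BCD}.

\smallskip
(a) For $0\leq s<1$, we have $\dH^s\hookrightarrow L^{\frac2{1-s}}$ and
$L^{\frac2{1+s}}\hookrightarrow\dH^{-s}$.

\smallskip
(b) For $s_1,s_2\in]0,1[$, we have
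$\|\phi\psi\|_{\dH^{s_1+s_2-1}}\leq C\|\phi\|_{\dH^{s_1}}\|\psi\|_{\dH^{s_2}}$.

\smallskip
(c) Let $d_ya=a(\cdot+y)-a$. For $0<s<1$ and $1<q<\infty$, the Besov norms may be
taken to be
\[
\|a\|_{\dB^s_{q,\infty}}=\sup_{y\neq0}\frac{\|d_ya\|_{L^q}}{|y|^s},\qquad
\|a\|_{\dB^s_{q,1}}=\int_{\R^2}\frac{\|d_ya\|_{L^q}}{|y|^{s}}\,\frac{dy}{|y|^2}.
\]
Since $\frac1{r'}-\frac{1-\sigma}2=\frac{\sigma-\delta}2>0$, Besov duality and
embedding give, for $\phi\in W^{1,r}$ and $\psi\in L^{r'}$,
\begin{equation}\label{besov}
\Bigl|\int_{\R^2}\pa_i\phi\;\psi\,dx_\h\Bigr|
\lesssim\|\phi\|_{\dB^\sigma_{r,\infty}}\|\psi\|_{\dB^{1-\sigma}_{r',1}},\qquad
\|\psi\|_{L^{\frac2{\sigma-\delta}}}\lesssim\|\psi\|_{\dB^{1-\sigma}_{r',1}} .
\end{equation}

(d) The space $L^r$, $1<r\leq2$, is $2$-uniformly convex \cite{BCL}:
\[
\|\phi\|_{L^r}^2+(r-1)\|\psi\|_{L^r}^2
\leq\tfrac12\bigl(\|\phi+\psi\|_{L^r}^2+\|\phi-\psi\|_{L^r}^2\bigr).
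\]

\subsection{Some elementary inequalities}
We shall use the trace inequality
\begin{equation}\label{trace}
\sup_{x_3}\|a\|_{\dH^\sigma_\h}\lesssim\|a\|_{\dH^{\frac12+\sigma}(\R^3)} .
\end{equation}
It follows from the Cauchy-Schwarz inequality in $\xi_3$, because
$\int_\R|\xi|^{-1-2\sigma}d\xi_3=C|\xi_\h|^{-2\sigma}$. Next, apply (b) on each plane
and then the Cauchy-Schwarz inequality in $x_3$. For $s_1,s_2\in]0,1[$ and
$s_1+s_2+s_3=1$, this gives
\begin{equation}\label{tri}
\Bigl|\int_{\R^3}a_1a_2a_3\,dx\Bigr|
\leq C\Bigl(\sup_{x_3}\|a_1\|_{\dH^{s_1}_\h}\Bigr)
\|\Lambda^{s_2}a_2\|_{L^2}\|\Lambda^{s_3}a_3\|_{L^2}.
\end{equation}

The differential of $\frac12\|\cdot\|^2_{L^r(\R^2)}$ at $a$ is the function
\[
Ja=\|a\|_{L^r_\h}^{2-r}\,|a|^{r-2}a\qquad(J0=0),
\]
and $\|Ja\|_{L^{r'}_\h}=\|a\|_{L^r_\h}$. For $a\in X$ we let $J$ act on each plane.
Then $Ja$ is the differential of $\frac12\|\cdot\|_X^2$ at $a$, and
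\[
\langle a,Ja\rangle=\|a\|_X^2,\qquad|\langle\phi,Ja\rangle|\leq\|\phi\|_X\|a\|_X .
\]

\begin{lem}\label{lemdiss}
If $a$ and its derivatives up to order two belong to $X$, then
\[
-\langle\Delta a,Ja\rangle\geq\frac{r-1}2\|\nabla a\|_X^2 .
\]
\end{lem}

\begin{proof}
Fix $k\in\{1,2,3\}$. Put $a_\varepsilon=a(\cdot+\varepsilon e_k)$,
$\phi=\frac12(a_\varepsilon+a)$ and $\psi=\frac12(a_\varepsilon-a)$. Integrating (d)
in $x_3$ gives $\|\phi\|_X^2+(r-1)\|\psi\|_X^2\leq\|a\|_X^2$. Hence
\[
\langle\psi,Ja\rangle=\langle\phi,Ja\rangle-\|a\|_X^2
\leq\tfrac12\bigl(\|\phi\|_X^2-\|a\|_X^2\bigr)\leq-\frac{r-1}2\|\psi\|_X^2 .
\]
Adding the same inequality for $-\varepsilon$, we get
\[
\langle a_\varepsilon+a_{-\varepsilon}-2a,Ja\rangle
\leq-\frac{r-1}2\|a_\varepsilon-a\|_X^2 .
\]
Divide by $\varepsilon^2$, let $\varepsilon\to0$, and sum over $k$.
\end{proof}

\begin{lem}\label{lemplane}
For functions on $\R^2$ we have
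\begin{align}
\|Ja\|_{\dB^{1-\sigma}_{r',1}}
&\lesssim\|a\|_{L^r}^\sigma\|\nh a\|_{L^r}^{1-\sigma},\label{Jreg}\\
\|\phi\psi\|_{\dB^\sigma_{r,\infty}}
&\lesssim\|\phi\|_{\dH^\sigma}\|\psi\|_{\dH^m}.\label{prod}
\end{align}
\end{lem}

\begin{proof}
Let $a\neq0$ and $\lambda=\|\nh a\|_{L^r}/\|a\|_{L^r}$. The map
$s\mapsto|s|^{r-2}s$ is H\"older continuous with exponent $r-1$, so
\[
\|d_yJa\|_{L^{r'}}\lesssim\|a\|_{L^r}^{2-r}\|d_ya\|_{L^r}^{r-1}
\lesssim\|a\|_{L^r}\min(1,\lambda|y|)^{r-1}.
\]
By \eqref{param}, $0<1-\sigma<r-1$. Therefore the integral of
$\min(1,\lambda|y|)^{r-1}|y|^{\sigma-3}$ over $\R^2$ equals $C\lambda^{1-\sigma}$,
and \eqref{Jreg} follows.

Since $\frac1r=\frac12+\frac\delta2=\frac{1-\sigma}2+\frac{\sigma+\delta}2$,
H\"older's inequality and (a) give
\begin{align*}
\|d_y(\phi\psi)\|_{L^r}
&\leq\|d_y\phi\|_{L^2}\|\psi\|_{L^{\frac2\delta}}
+\|\phi\|_{L^{\frac2{1-\sigma}}}\|d_y\psi\|_{L^{\frac2{\sigma+\delta}}}\\
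&\lesssim\|d_y\phi\|_{L^2}\|\psi\|_{\dH^m}
+\|\phi\|_{\dH^\sigma}\|d_y\psi\|_{\dH^{m-\sigma}} .
\end{align*}
Now \eqref{prod} follows from
$|e^{iy\cdot\xi_\h}-1|\leq2|y|^\sigma|\xi_\h|^\sigma$.
\end{proof}

\subsection{Regularity at positive times}
We check that the computations below are legitimate. By \eqref{smooth}, at positive
times $\wh U\in L^1$, all derivatives of $U$ are bounded, and $\nabla U\in H^k$ for
every $k$. Moreover,
\[
\pa_t\omega-\Delta\omega=\curl_\h N,\qquad N=b\cdot\nabla b^\h-u\cdot\nabla\uh .
\]
We have
$\|N\|_{L^{3/2}}\lesssim\|U\|_{L^6}\|\nabla U\|_{L^2}\lesssim\|U\|_{\dH^1}^2$, which
is integrable near $t=0$. In the same way, $N\in C(]0,T^*[;W^{k,\frac32})$ for every
$k$. In Duhamel's formula for $\omega(t)$, place the derivatives on the heat kernel
for times less than $t/2$, and on $N$ for later times. Since
$\omega_0\in L^{\frac32}$, this shows that $\omega\in C(]0,T^*[;W^{k,\frac32})$ for
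every $k$. The equation and Sobolev embedding then give
\[
\omega\in C^1\bigl(]0,T^*[;W^{k,r}(\R^3)\bigr)\quad\text{for every }k .
\]
Finally,
$W^{1,r}(\R^3)\hookrightarrow(L^r\cap C_b)(\R;L^r(\R^2))\hookrightarrow X$. Thus
$\cE$ is $C^1$ and $\cD$ is continuous on $]0,T^*[$, and
$x_3\mapsto\omega(t,\cdot,x_3)$ is $C^1$ with values in $L^r(\R^2)$.

\section{Proof of Proposition \ref{propomega}}\label{secomega}

Apply $\curl_\h$ to the horizontal part of the velocity equation. Since
$\curl_\h(\uh\cdot\nh\uh)=\dive_\h(\omega\uh)$, we obtain
\[
\pa_t\omega-\Delta\omega=-\dive_\h(\omega\uh)+\curl_\h F,\qquad
F=b\cdot\nabla b^\h-u^3\pa_3\uh .
\]
Testing against $J\omega$ and using Lemma \ref{lemdiss}, we get
\begin{equation}\label{omegaid}
\frac12\frac d{dt}\|\omega\|_X^2+\frac{r-1}2\|\nabla\omega\|_X^2
\leq\langle\curl_\h F,J\omega\rangle-\langle\dive_\h(\omega\uh),J\omega\rangle .
\end{equation}
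We estimate both terms plane by plane, by means of the function of $x_3$
\[
M=\|g\|_{\dH^\sigma_\h}\|\omega\|_{L^r_\h}^\sigma\|\nh\omega\|_{L^r_\h}^{1-\sigma}.
\]
By \eqref{trace} and H\"older's inequality,
\begin{equation}\label{M}
\|M\|_{L^2(\R)}\lesssim G\,\cE^{\frac\sigma2}\cD^{\frac{1-\sigma}2}.
\end{equation}

Each term of $F$ is a component of $g$ times a component of $\nabla U$. So the
first inequality in \eqref{besov} and Lemma \ref{lemplane} give
\begin{equation}\label{Fterm}
|\langle\curl_\h F,J\omega\rangle|
\lesssim\int_\R M\,\|\nabla U\|_{\dH^m_\h}\,dx_3
\leq\|M\|_{L^2(\R)}\|\nabla\Lambda^mU\|_{L^2}.
\end{equation}

For the other term, put $n(x_3)=\|\omega\|_{L^r_\h}$, so that
$\omega J\omega=n^{2-r}|\omega|^r$ and $J\omega\,\nh\omega=\frac1r\nh(\omega J\omega)$.
We integrate by parts in $x_\h$, use $\dive_\h\uh=-\pa_3u^3$, and integrate by parts
in $x_3$:
\[
\langle\dive_\h(\omega\uh),J\omega\rangle
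=\frac1{r'}\int_{\R^3}(\dive_\h\uh)\,\omega J\omega\,dx
=\frac1{r'}\int_{\R^3}u^3\,\pa_3(\omega J\omega)\,dx .
\]
The last step is allowed because $a\mapsto aJa$ is a $C^1$ map from $L^r(\R^2)$ to
$L^1(\R^2)$, homogeneous of degree two. In particular $\pa_3(\omega J\omega)$
vanishes on the planes where $n=0$. On the other planes,
\[
\pa_3(\omega J\omega)=\Bigl(r\,\pa_3\omega+(2-r)\frac{n'}n\,\omega\Bigr)J\omega,
\qquad|n'|\leq\|\pa_3\omega\|_{L^r_\h}.
\]
The factor in parentheses has $L^r_\h$ norm at most $2\|\pa_3\omega\|_{L^r_\h}$.
Also, by (a), the second inequality in \eqref{besov}, and \eqref{Jreg},
\[
\|u^3J\omega\|_{L^{r'}_\h}
\leq\|u^3\|_{L^{\frac2{1-\sigma}}_\h}\|J\omega\|_{L^{\frac2{\sigma-\delta}}_\h}
\lesssim M .
\]
Consequently
\begin{equation}\label{Tterm}
|\langle\dive_\h(\omega\uh),J\omega\rangle|
\lesssim\int_\R M\,\|\pa_3\omega\|_{L^r_\h}\,dx_3
\leq\|M\|_{L^2(\R)}\|\pa_3\omega\|_X .
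\end{equation}
By \eqref{control} and \eqref{M}, the right-hand sides of \eqref{Fterm} and
\eqref{Tterm} are at most $CG\,\cE^{\frac\sigma2}\cD^{1-\frac\sigma2}$. Inserting
this in \eqref{omegaid} proves the proposition. \qed

\section{Proof of Proposition \ref{propZ}}\label{secZ}

Test the velocity equation against $\Lambda^{2m}z$ and the magnetic equation against
$\Lambda^{2m}b$. The pressure disappears since $\dive z=0$. The terms $\pa_tv$ and
$\Delta v$ disappear since their Fourier transforms are orthogonal to $\wh z$ at
each frequency. Hence
\[
\frac12\frac d{dt}\|\Lambda^mZ\|_{L^2}^2+\|\nabla\Lambda^mZ\|_{L^2}^2=I_1-I_2-I_3,
\]
where
\begin{gather*}
I_1=\langle b\cdot\nabla b-u^3\pa_3u,\Lambda^{2m}z\rangle
+\langle b\cdot\nabla u-u^3\pa_3b,\Lambda^{2m}b\rangle,\\
I_2=\langle\uh\cdot\nh v,\Lambda^{2m}z\rangle,\qquad
I_3=\langle\uh\cdot\nh Z,\Lambda^{2m}Z\rangle .
\end{gather*}
We shall prove that
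\begin{equation}\label{goal}
|I_1|+|I_2|+|I_3|\lesssim
G\,\|\nabla\Lambda^mU\|_{L^2}\|\Lambda^{m+1-\sigma}U\|_{L^2}.
\end{equation}
The proposition then follows from \eqref{control} with $\theta=1-\sigma$.

Each term of $I_1$ is the integral of a product of components of $g$, $\nabla U$ and
$\Lambda^{2m}Z$. It is bounded as in \eqref{goal} by \eqref{trace} and \eqref{tri},
with $(s_1,s_2,s_3)=(\sigma,m,1-\sigma-m)$.

We write $I_2$ and $I_3$ as absolutely convergent integrals over the set
$\Sigma=\{\xi+\eta+\zeta=0\}$, with measure $d\xi\,d\eta$. We claim that
\begin{equation}\label{K}
|I_2|+|I_3|\lesssim K:=\int_\Sigma|\xi_\h|\,|\eta_\h|\,|\zeta_\h|^{2m-1}\,
|\wh U(\xi)|\,|\wh U(\eta)|\,|\wh Z(\zeta)| .
\end{equation}

Up to a constant factor, the integrand of $I_2$ is
\[
\bigl(\wh{\uh}(\xi)\cdot\eta_\h\bigr)\,|\zeta_\h|^{2m}\,\wh v(\eta)\cdot\wh z(\zeta).
\]
By \eqref{vz}, $\wh v(\eta)$ is a multiple of $(\eta_\h^\perp,0)$, and the
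horizontal part of $\wh z(\zeta)$ is a multiple of $\zeta_\h$. On $\Sigma$ we have
$\eta_\h^\perp\cdot\zeta_\h=-\eta_\h^\perp\cdot\xi_\h$. Therefore
\[
|\wh v(\eta)\cdot\wh z(\zeta)|
\leq\frac{|\xi_\h|}{|\zeta_\h|}\,|\wh v(\eta)|\,|\wh z(\zeta)|,
\]
which gives $|I_2|\lesssim K$.

In $I_3$ we symmetrize in $\eta$ and $\zeta$. Up to a constant factor, the integrand
becomes
\[
\wh{\uh}(\xi)\cdot\bigl(\eta_\h|\zeta_\h|^{2m}+\zeta_\h|\eta_\h|^{2m}\bigr)\;
\wh Z(\eta)\cdot\wh Z(\zeta).
\]
By symmetry it suffices to consider the region $|\eta_\h|\leq|\zeta_\h|$. There,
since $1\leq2m\leq2$ and $|\zeta_\h|-|\eta_\h|\leq|\xi_\h|$,
\begin{align*}
\bigl|\eta_\h|\zeta_\h|^{2m}+\zeta_\h|\eta_\h|^{2m}\bigr|
&=\bigl|\eta_\h\bigl(|\zeta_\h|^{2m}-|\eta_\h|^{2m}\bigr)-\xi_\h|\eta_\h|^{2m}\bigr|\\
&\leq3\,|\xi_\h|\,|\eta_\h|\,|\zeta_\h|^{2m-1}.
\end{align*}
Thus $|I_3|\lesssim K$, and \eqref{K} is proved.

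It remains to bound $K$. As $2m-1=1-2\delta$, the last relation in \eqref{symbols}
gives, on $\Sigma$,
\[
|\zeta_\h|^{2m-1}|\wh Z(\zeta)|
\leq\bigl(|\xi|+|\eta|\bigr)\,|\zeta_\h|^{-2\delta}\,|\wh g(\zeta)| .
\]
The terms with $|\xi|$ and $|\eta|$ contribute equally. Hence
$K\lesssim\int_{\R^3}a_1a_2a_3\,dx$, where
\[
\wh a_1=|\xi_\h|^{-2\delta}|\wh g|\in L^1,\qquad
\wh a_2=|\xi_\h|\,|\wh U|\in L^2,\qquad
\wh a_3=|\xi|\,|\xi_\h|\,|\wh U|\in L^2 .
\]
We apply \eqref{tri} with $(s_1,s_2,s_3)=(\sigma+2\delta,\,m-\sigma,\,-\delta)$, which
is admissible by \eqref{param}. The trace inequality \eqref{trace}, applied to the
function whose Fourier transform is $|\wh g|$, gives
$\sup_{x_3}\|a_1\|_{\dH^{\sigma+2\delta}_\h}\lesssim G$. Furthermore,
\[
\|\Lambda^{m-\sigma}a_2\|_{L^2}=\|\Lambda^{m+1-\sigma}U\|_{L^2},\qquad
\|\Lambda^{-\delta}a_3\|_{L^2}=\|\nabla\Lambda^mU\|_{L^2}.
\]
This proves \eqref{goal}, and the proposition follows. \qed

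\section{Conclusion of the proof of Theorem \ref{thmmain}}\label{secend}

Suppose that $T^*<\infty$ and that \eqref{criterion} fails, so that
$G\in L^p(]0,T^*[)$. Add the estimates of Propositions \ref{propomega} and
\ref{propZ}. Since $2/\sigma=p$, Young's inequality gives
\[
\cE'+\frac{r-1}2\,\cD\leq CG^p\,\cE .
\]
Fix $t_0\in]0,T^*[$. By Gronwall's lemma, $\cE$ is bounded and $\cD$ is integrable
on $[t_0,T^*[$. Taking $\theta=\delta$ in \eqref{control}, we get
$\|\nh U\|_{L^2}^4\lesssim\cE^{2-2\delta}\cD^{2\delta}$. As $2\delta\leq1$ and
$T^*<\infty$, it follows that
\begin{equation}\label{L4}
\int_{t_0}^{T^*}\|\nh U\|_{L^2}^4\,dt<\infty .
\end{equation}

Now apply $\pa_k$ to \eqref{MHD}, test against $\pa_kU$, and sum over $k$. The
pressure and the terms in which $u$ or $b$ is not differentiated cancel. What remains
of the nonlinearity is a sum of integrals
\[
\pm\int_{\R^3}\pa_kw_1^i\,\pa_iw_2^j\,\pa_kw_3^j\,dx,\qquad w_1,w_2,w_3\in\{u,b\}.
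\]
Each of them has a factor bounded by $C|\nh U|$. This is clear if $i\neq3$ or
$k\neq3$, and for $i=k=3$ it follows from $\pa_3w_1^3=-\dive_\h w_1^\h$. By the
Gagliardo-Nirenberg inequality,
\begin{align*}
\frac12\frac d{dt}\|\nabla U\|_{L^2}^2+\|\nabla^2U\|_{L^2}^2
&\lesssim\|\nh U\|_{L^2}\|\nabla U\|_{L^4}^2\\
&\lesssim\|\nh U\|_{L^2}\|\nabla U\|_{L^2}^{\frac12}\|\nabla^2U\|_{L^2}^{\frac32}.
\end{align*}
Hence
$\frac d{dt}\|\nabla U\|_{L^2}^2\leq C\|\nh U\|_{L^2}^4\|\nabla U\|_{L^2}^2$, and
\eqref{L4} shows that $\nabla U$ is bounded in $L^2$ on $[t_0,T^*[$.

The quadratic terms of \eqref{MHD} are then bounded in
$L^{\frac32}\hookrightarrow\dH^{-\frac12}$ on $[t_0,T^*[$. The energy estimate for
the linear Stokes and heat equations gives
\[
U\in C([t_0,T^*];\dH^{\frac12})\cap L^2(]t_0,T^*[;\dH^{\frac32}).
\]
Solving \eqref{MHD} from the data $U(T^*)$ extends the solution beyond $T^*$, which
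contradicts maximality. This proves Theorem \ref{thmmain}, and with it Theorem
\ref{thmLiu}. \qed

\end{document}
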